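\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cX{\mathcal{X}}
\def\txtd{\mathrm{d}}
\def\txte{\mathrm{e}}
\def\txtD{\mathrm{D}}
\def\htop{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\title{Line Stretching and Topological Entropy for Stochastic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

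\begin{document}

\maketitle

\begin{abstract}
We prove strict bounds on the almost sure growth rate of a material curve in a nondegenerate stochastic flow on a closed manifold of dimension at least two. The rate is strictly smaller than the growth rate of the mean length. If the top Lyapunov exponent $\lambda$ is positive, the rate is strictly larger than $\lambda$. If $\lambda\le0$, every noncontractible loop still grows exponentially. We show that every such flow on a manifold with nontrivial fundamental group has positive topological entropy, even when all its Lyapunov exponents are negative. In dimensions two and three, the sphere is the only manifold which carries a nondegenerate flow of zero entropy. The proofs combine random stable manifolds with a branching construction. We apply the results to compressible and incompressible flows on tori and to flows on spheres.
\end{abstract}

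\section{Introduction}
\label{sec:intro}

The stretching of material lines is a basic measure of mixing in a random fluid, and its study goes back to Batchelor~\cite{Batchelor}. Two growth rates suggest themselves. An infinitesimal line element grows almost surely with the top Lyapunov exponent $\lambda$. The expected length grows with the moment exponent $\Lambda\ge\lambda$. A curve of finite length consists of a continuum of line elements which all feel the same realization of the flow. It is therefore not clear whether the curve follows the time average $\lambda$ or the ensemble average $\Lambda$, and both answers have been advocated. Lester and Dentz~\cite{LesterDentz} review this debate, describe it as unresolved, and argue for $\lambda$. The growth of curves is closely tied to the topological entropy $\htop$ of the flow~\cite{KiferYomdin}.\medskip

For stochastic flows there are several rigorous results. For isotropic Brownian flows on $\R^d$ the growth rate lies in the closed interval $[\lambda,\Lambda]$, see~\cite[Section~7]{BD} and also~\cite{BH}. As noted in~\cite{BD}, these bounds say little when $\lambda<0$. In that case the length tends to zero with positive probability~\cite{BD}, while the diameter can also grow linearly~\cite{SS}. On a closed manifold which is not simply connected, Elworthy observed that $\Lambda\ge0$; see~\cite{ER,Li} for this result and its extensions. The entropy formula of Ledrappier and Young~\cite{LY} gives $\htop>0$ when $\lambda>0$, but no information when $\lambda\le0$. For random circle endomorphisms, positive entropy follows from a nontrivial rotation interval~\cite{LLR}.\medskip

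In this work we show that, for nondegenerate noise, neither average gives the growth rate. For every noncontractible loop $\gamma$ we have almost surely
\begin{equation}\label{main}
\max\{\lambda,0\}<\liminf_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)
\le\limsup_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)<\Lambda,
\end{equation}
where $\ell$ denotes length. If $\lambda>0$, which includes the incompressible case, then~\eqref{main} holds for every regular curve on every closed manifold (Theorem~\ref{thm:lines}). We also prove that $\htop>0$ whenever the fundamental group is nontrivial, whatever the sign of $\lambda$. Spheres do carry nondegenerate flows of zero entropy, and in dimensions two and three they are the only exception. The same holds in dimensions four and five among flows whose forward and backward top exponents are nonzero (Theorem~\ref{thm:entropy}).\medskip

The first obstacle appears for $\lambda>0$. The length is a partition function, and the gaps in~\eqref{main} are defects in Jensen's inequality, as for directed polymers~\cite{CSY}. The lower gap would disappear if most of the length were concentrated near one point. We exclude this for a small power of the stretching factor. For such a power, the repulsion of nearby trajectories known from~\cite{BS,DKK} dominates the change of weights.\medskip

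The second and main obstacle appears for $\lambda\le0$. The noise folds a curve from time to time, but the flow may then contract the fold to a point. We show that a fold is permanent if it winds around the manifold and both of its ends cross the same local stable manifold. This gives a tree of arcs which never collapse. Since stable manifolds depend on the whole future of the noise, the tree is not adapted, and we control it by a union bound over adapted lineages. The selection of times whose effect is never undone is in the spirit of the pivotal times of~\cite{Gouezel}. On surfaces of positive genus, random walks~\cite{MT} on the fine curve graph~\cite{BHW} suggest another route to positivity of the growth rate. The argument given here uses no surface topology.\medskip

We do not prove that the lower and upper limits in~\eqref{main} agree. For simply connected manifolds, the entropy question remains open when a top exponent vanishes, and for manifolds other than spheres in dimension six and higher.\medskip

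Section~\ref{heuristics} recalls the classical bounds and explains the strategy. Section~\ref{preliminaries} contains the assumptions and the results we quote. In Section~\ref{sec:weights} we estimate the two Jensen defects, and in Section~\ref{sec:branching} we construct the tree of arcs. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples.

\section{Heuristic Overview}
\label{heuristics}

This section is informal and is not used in the proofs.

\subsection{The Classical Bounds}

The length of the transported curve is
\[
\ell(\varphi_t\gamma)=\int_0^1|\txtD\varphi_t\,\gamma'(r)|~\txtd r .
\]
For each $r$ the integrand grows at the rate $\lambda$, so the length grows at least at this rate. Markov's inequality shows that it grows at most at the rate $\Lambda$. A noncontractible loop remains noncontractible, so its length is bounded from below. This gives~\eqref{main} with non-strict inequalities. Ellipticity of the one-point motion is not enough to say more.

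\begin{example}\label{ex:product}
On $\T^d=(\R/2\pi\Z)^d$ consider
\begin{equation}\label{product}
\txtd X^i=\sin X^i\circ\txtd B^{i,1}+\cos X^i\circ\txtd B^{i,2},\qquad i=1,\dots,d,
\end{equation}
with independent Brownian motions. Each particle is a Brownian motion. The derivative of the flow is diagonal, and its entries have the form $\exp(\beta^i_t-t/2)$ with Brownian motions $\beta^i$. Hence $\lambda=-1/2$ and $\Lambda=0$. The flow is a product of circle diffeomorphisms. It has zero entropy, and every coordinate circle keeps the length $2\pi$.
\end{example}

\subsection{Our Aim}

We want to show that the behavior in Example~\ref{ex:product} is impossible once the noise can produce all deformations of the manifold, however small their probability is.

Suppose that $\lambda\le0$. With positive probability, a fixed small box then contains a piece of a stable manifold of codimension one, which stays small forever. We call this piece a wall. Consider an arc which starts on the wall, runs along a noncontractible loop and returns to the wall. Together with a path in the wall it forms a noncontractible loop, so the arc stays large forever. In one time step, any large arc can be folded so that it contains two separated arcs of this kind. We prove that this happens at a positive frequency along \emph{every} line of descent. The number of large arcs then grows exponentially.

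\section{Preliminaries}
\label{preliminaries}

Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $d\ge2$. We consider the Stratonovich equation
\begin{equation}\label{sde}
\txtd X_t=V_0(X_t)~\txtd t+\sum_{j=1}^mV_j(X_t)\circ\txtd B^j_t,\qquad m\le\infty .
\end{equation}
The $B^j$ are independent two-sided Brownian motions, and the $V_j$ are smooth vector fields with $\sum_j\|V_j\|_{C^r}^2<\infty$ for every $r$. We treat two cases.
\begin{itemize}
\item[(\textbf{C})] In the compressible case, $\cX$ is the space of all smooth vector fields, and $\cG$ is the group of diffeomorphisms isotopic to the identity.
\item[(\textbf{I})] In the incompressible case, $\cX$ is the space of smooth divergence-free vector fields, all $V_j$ belong to $\cX$, and $\cG$ is the identity component of the group of volume-preserving diffeomorphisms.
\end{itemize}

\textbf{Assumption on the noise}: Either $m<\infty$ and the Lie algebra generated by $V_1,\dots,V_m$ is $C^\infty$-dense in $\cX$, or $m=\infty$ and the linear span of $(V_j)_{j\ge1}$ is $C^\infty$-dense in $\cX$. We call the flow \emph{nondegenerate} if this holds, and we assume it from now on.\medskip

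\textbf{Notation:} Equation~\eqref{sde} generates a flow $\varphi_{s,t}\in\cG$ with stationary independent increments~\cite{Bax84,Kunita}. We write $\varphi_t=\varphi_{0,t}$, $f_n=\varphi_{n,n+1}$ and $\cF_n=\sigma(f_k:k<n)$. For a diffeomorphism $f$, let $K(f)\ge1$ be the larger of the Lipschitz constants of $f$ and $f^{-1}$. A \emph{path} is a continuous map from a compact interval to $M$. A \emph{regular curve} is a $C^1$ map $\gamma:[0,1]\to M$ whose derivative never vanishes. We denote by $PM$ the bundle of tangent lines. We denote by $FM$ the bundle of flags $E_1\subset E_2$ consisting of a tangent line and a tangent plane. Diffeomorphisms act on both bundles through their derivatives.

\begin{definition}
Two points $x,y$ are $(n,\varepsilon)$-separated if $\dist(\varphi_kx,\varphi_ky)>\varepsilon$ for some integer $0\le k<n$. Let $s_n(\varepsilon)$ be the maximal number of pairwise $(n,\varepsilon)$-separated points. The \emph{topological entropy} is
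\[
\htop=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(\varepsilon).
\]
\end{definition}

This quantity is almost surely constant, and it does not change if $\log s_n(\varepsilon)$ is replaced by its expectation~\cite[Chapter~II]{Kifer}. The maps $f_{-1}^{-1},f_{-2}^{-1},\dots$ have the law of the time-one maps of~\eqref{sde} with $V_0$ replaced by $-V_0$. This \emph{reversed flow} is again nondegenerate, and it has the same entropy.

We use the following known results.
\begin{itemize}
\item[(F1)] The $C^2$ norms of $\varphi_t$ and $\varphi_t^{-1}$, maximized over a bounded time interval, have moments of all orders~\cite{Bax84,Kunita}.
\item[(F2)] On each of the compact connected manifolds $M$, $PM$ and $FM$, the induced diffusion has a smooth, strictly positive transition density. Indeed, the lifts of the fields in $\cX$ span all tangent spaces. Hence the lifts of $(V_j)_{j\ge1}$ satisfy H\"ormander's condition, and they span the tangent spaces if $m=\infty$. Positivity follows from the strong maximum principle~\cite{Bony}. By Doeblin's theorem, each of these diffusions converges uniformly and exponentially to a unique stationary measure, which has a smooth positive density. We call the one on $M$ $\rho$.
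\item[(F3)] Let $\lambda=\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of $\rho$, and suppose that exactly $k\ge1$ of them are negative. For $\P\otimes\rho$-almost every $(\omega,x)$ there is an embedded $k$-dimensional $C^1$ disc $D$ centered at $x$ such that $\diam\varphi_nD$ decays exponentially. This is the local stable manifold theorem~\cite{Ruelle,Carverhill,LiuQian}.
\item[(F4)] Since $\rho$ is absolutely continuous and (F1) holds, the metric entropy of $\rho$ equals $\sum_i\max\{\lambda_i,0\}$, see~\cite{LY}. It is at most $\htop$, see~\cite[Chapter~II]{Kifer}.
\end{itemize}
We write $\lambda^-$ for the top exponent of the reversed flow. If $V_0=0$, then $\lambda^-=\lambda$.

The next lemma is a variant of the control theorem in~\cite[Section~5]{BD}, which goes back to Dolgopyat, Kaloshin and Koralov.

\begin{lemma}\label{control}
For every $T>0$ and every nonempty $C^1$-open set $O\subset\cG$ we have $\P(\varphi_T\in O)>0$.
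\end{lemma}

\begin{proof}
We first show that $\P(\varphi_\varepsilon\in O)>0$ for all sufficiently small $\varepsilon$. Suppose that $O$ contains $\exp(aV_j)$ for some $j\ge1$ and $a\in\R$. Add the drift $at/\varepsilon$ to $B^j$ on $[0,\varepsilon]$. By the Cameron-Martin theorem, the new law is equivalent to the old one. After rescaling time to $[0,1]$, the equation has drift $aV_j+\varepsilon V_0$ and noise fields $\sqrt\varepsilon V_i$. Its time-one map converges to $\exp(aV_j)$ in $C^1$ in probability, which proves the claim for such $O$. By independence of the increments, the claim also holds if $O$ contains a finite product of such exponentials.

These products are $C^1$-dense in $\cG$. To see this, consider the smooth vector fields whose flows belong to the $C^1$-closure of the group of products. By the Trotter and commutator formulas they form a Lie algebra. This algebra is $C^\infty$-closed, so it contains $\cX$. Finally, every element of $\cG$ is the time-one map of a time-dependent field in $\cX$, and hence a limit of products of autonomous flows.

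Now choose $g\in O$ and an element $g'\in\cG$ of the support of $\varphi_T$. Choose neighborhoods $O'$ of $g'$ and $O''$ of $g\circ(g')^{-1}$ with $O''\circ O'\subset O$. For small $\varepsilon$, the independent events $\{\varphi_{T-\varepsilon}\in O'\}$ and $\{\varphi_{T-\varepsilon,T}\in O''\}$ both have positive probability.
\end{proof}

Simplicity of the top exponent under conditions of this type is classical, see~\cite{Bougerol}. We include the usual relative entropy argument, compare~\cite{Bax89}.

\begin{lemma}\label{gap}
We have $\lambda_1>\lambda_2$. In particular, $\lambda>0$ in case {\rm(\textbf{I})}.
\end{lemma}

\begin{proof}
Let $\mu$ be the stationary measure on $FM$. For $\xi=(E_1\subset E_2)$, let $q(\xi)$ be the conditional density of $E_1$ given $E_2$, with respect to the angle. It is continuous and positive. A diffeomorphism $f$ maps the circle of lines in $E_2$ to the circle of lines in $\txtD fE_2$. The derivative of this map at $E_1$ has modulus
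\[
J(f,\xi)=\frac{|\det\txtD f|_{E_2}|}{\|\txtD f|_{E_1}\|^2}.
\]
Almost every line grows at the rate $\lambda_1$, and the area in almost every plane grows at the rate $\lambda_1+\lambda_2$. Thus $\int\E\log J(f_0,\xi)~\txtd\mu=\lambda_2-\lambda_1$ by Birkhoff's theorem.

Set $R(f,\xi)=J(f,\xi)q(f\xi)/q(\xi)$. A change of variables on each circle gives $\int R(f,\xi)~\txtd\mu=1$ for every $f$. Stationarity gives $\int\E\log R(f_0,\xi)~\txtd\mu=\lambda_2-\lambda_1$. If this number were zero, Jensen's inequality would give $R(f_0,\xi)=1$ almost everywhere. By continuity and Lemma~\ref{control}, we would have $R=1$ on $\cG\times FM$. However, some $g\in\cG$ has a fixed point with derivative $\mathrm{diag}(2,1/2,1,\dots,1)$, and $R=1/4$ at the coordinate flag. This proves $\lambda_1>\lambda_2$. In case (\textbf{I}) the exponents sum to zero, so $\lambda_1>0$.
\end{proof}

We now modify the length of tangent vectors so that the two averages become exact in a single step.

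\begin{lemma}\label{gauges}
There are a number $\Lambda$ and continuous positive functions $\psi_0,\psi_1$ on $PM$ such that $\|v\|_i:=\psi_i([v])|v|$ satisfy
\[
\E\log\|\txtD f_0v\|_0=\lambda+\log\|v\|_0,\qquad
\E\|\txtD f_0v\|_1=\txte^{\Lambda}\|v\|_1\qquad\text{for all }v\ne0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the time-one transition operator on $PM$, and let $a([v])=\E\log|\txtD f_0v|$ for $|v|=1$. The stationary mean of $a$ is $\lambda$. By (F2), the series $\chi=\sum_{n\ge0}\mathcal P^n(a-\lambda)$ converges uniformly, and $\psi_0=\txte^{\chi}$ has the required property.

As in~\cite{BS}, consider the operator $\psi\mapsto\E\big[|\txtD f_0v|\,\psi([\txtD f_0v])\big]$ on $C(PM)$, where $|v|=1$. It has a smooth kernel by hypoellipticity, and it is strongly positive by (F2). The Krein-Rutman theorem provides $\psi_1$ and $\txte^\Lambda$.
\end{proof}

Consequently, $\Lambda=\lim_{t\to\infty}t^{-1}\log\E\,\ell(\varphi_t\gamma)$ for every regular curve $\gamma$.

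\section{The Weighted Length}
\label{sec:weights}

By (F1) and the Borel-Cantelli lemma, growth rates of the length can be computed along the multiples of any fixed time. We repeatedly use the law of large numbers for martingales in the following form. If $(Y_k)$ is adapted to a filtration $(\mathcal H_k)$ and its increments are bounded in $L^2$, then almost surely
\begin{equation}\label{lln}
Y_n=\sum_{k<n}\E[Y_{k+1}-Y_k\,|\,\mathcal H_k]+o(n).
\end{equation}

\begin{lemma}\label{upper}
There is $c>0$ such that, for every regular curve $\gamma$, almost surely
\[
\limsup_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)\le\Lambda-c .
\]
\end{lemma}

\begin{proof}
For a probability measure $\pi$ on $PM$ put
\[
F(\pi,f)=\int\frac{\|\txtD fv\|_1}{\|v\|_1}~\txtd\pi([v]),
\]
so that $\E F(\pi,f_0)=\txte^\Lambda$. We claim that $F(\pi,\cdot)$ is unbounded on $\cG$.

Let $g\in\cG$ and $u([v])=|\txtD gv|/|v|$. By the Cauchy-Schwarz inequality and (F2),
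\[
\E F(\pi,g\circ f_0)\ge c_1\int\E\Big[\frac{u(f_0\xi)}{K(f_0)}\Big]~\txtd\pi(\xi)
\ge c_1\int\frac{\big(\E\sqrt{u(f_0\xi)}\big)^2}{\E K(f_0)}~\txtd\pi(\xi)
\ge c_2\Big(\int_{PM}\sqrt u~\txtd\mathrm{vol}\Big)^2,
\]
with constants independent of $g$. Take a chart in which the volume is the Lebesgue measure. Let $g$ be the time-$s$ map of the field $\beta(|y|^2)(-y_2,y_1,0,\dots,0)$, where $\beta$ is a nonzero bump function. As $s\to\infty$, we have $u\to\infty$ on a nonempty open subset of $PM$. Fatou's lemma proves the claim.

By Lemma~\ref{control}, the variable $F(\pi,f_0)$ is therefore not almost surely constant. Hence $\E\log F(\pi,f_0)<\Lambda$. The left-hand side is continuous on the compact set of probability measures, so it is at most $\Lambda-c$ for some $c>0$.

Now let $Z_n=\int_0^1\|\txtD\varphi_n\gamma'(r)\|_1~\txtd r$, which is comparable to $\ell(\varphi_n\gamma)$. We have $Z_{n+1}/Z_n=F(\pi_n,f_n)$ for an $\cF_n$-measurable probability measure $\pi_n$. Applying~\eqref{lln} to $\log Z_n$ proves the statement.
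\end{proof}

\begin{lemma}\label{lower}
Let $\lambda>0$. There is $c>0$ such that, for every regular curve $\gamma$, almost surely
\[
\liminf_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)\ge\lambda+c .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of parameters.} By Lemma~\ref{gauges}, there is an integer $T$ with $\E\log|\txtD\varphi_Tv|\ge1$ for all unit vectors $v$. Write $K=K(\varphi_T)$ and
\[
Y(x,y)=\log\frac{\dist(\varphi_Tx,\varphi_Ty)}{\dist(x,y)},\qquad\text{so that}\quad|Y(x,y)|\le\log K .
\]
Compactness and dominated convergence give $r_0>0$ with $\E Y(x,y)\ge1/2$ whenever $0<\dist(x,y)\le r_0$. We fix $s\in(0,1)$ so small that, for these pairs,
\[
\E\,\txte^{-sY(x,y)}\le1-s/2+s^2\,\E[K\log^2K]\le1-s/4 .
\]
Let $C_0=\max\psi_0/\min\psi_0$. We fix $\theta\in(0,1)$ so small that $\E[K((C_0K)^{4\theta}-1)]\le s/8$. It follows that, for all $x\ne y$,
\begin{equation}\label{repel}
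\E\big[(C_0K)^{4\theta}\dist(\varphi_Tx,\varphi_Ty)^{-s}\big]\le(1-s/8)\dist(x,y)^{-s}+C .
\end{equation}

\emph{Step 2: the weighted curve is often spread out.} Put
\[
Z_k=\int_0^1\|\txtD\varphi_{kT}\gamma'(r)\|_0^\theta~\txtd r,\qquad
u(f,[v])=\Big(\frac{\|\txtD fv\|_0}{\|v\|_0}\Big)^\theta .
\]
Let $\pi_k$ be the image of the probability measure $Z_k^{-1}\|\txtD\varphi_{kT}\gamma'(r)\|_0^\theta~\txtd r$ under the map $r\mapsto[\txtD\varphi_{kT}\gamma'(r)]$. With $f=\varphi_{kT,(k+1)T}$ we have
\[
Z_{k+1}/Z_k=\int u(f,\xi)~\txtd\pi_k(\xi).
\]
The measure $\pi_{k+1}$ is the image under $f$ of a measure whose density with respect to $\pi_k$ lies between $(C_0K(f))^{-2\theta}$ and $(C_0K(f))^{2\theta}$.

For a probability measure $\pi$ on $PM$ with projection $\bar\pi$ to $M$, let
\[
I(\pi)=\iint\dist(x,y)^{-s}~\txtd\bar\pi(x)\,\txtd\bar\pi(y)\ge(\diam M)^{-s},
\]
and write $I_k=I(\pi_k)$. Since $\gamma$ is regular and $s<1$, we have $I_0<\infty$. The increments of $\log I_k$ are bounded in absolute value by $5\log(C_0K(f))$. By~\eqref{repel} and Jensen's inequality,
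\[
\E[\log I_{k+1}-\log I_k\,|\,\cF_{kT}]\le\log\Big(1-\frac s8+\frac C{I_k}\Big)\le-c_1+c_2\mathbf 1_{\{I_k\le R\}}
\]
for suitable $R,c_1,c_2>0$ independent of $\gamma$. Since $\log I_k$ is bounded from below, \eqref{lln} shows that the set $\{k:I_k\le R\}$ almost surely has lower density at least $c_1/c_2$.

\emph{Step 3: the Jensen defect.} Lemma~\ref{gauges} gives $\E\log u(\varphi_T,\xi)=\theta\lambda T$ for every $\xi$. Therefore
\[
G(\pi):=\E\log\int u(\varphi_T,\xi)~\txtd\pi(\xi)-\theta\lambda T\ge0 .
\]
Suppose that $G(\pi)=0$. Then $u(\varphi_T,\cdot)$ is almost surely constant on the support of $\pi$. By Lemma~\ref{control}, so is $u(g,\cdot)$ for every $g\in\cG$. If $I(\pi)<\infty$, the support contains lines $[v]$ and $[v']$ over distinct points $x$ and $x'$. There is $g\in\cG$ which is the identity near $x'$, fixes $x$ and satisfies $\txtD gv=2v$. For this $g$ the two values of $u$ are $2^\theta$ and $1$, a contradiction.

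The function $G$ is continuous, and the set $\{I\le R\}$ is compact. Hence $G\ge c_3>0$ on this set. Now~\eqref{lln} and Step~2 give
\[
\liminf_{k\to\infty}\frac1k\log Z_k\ge\theta\lambda T+c_1c_3/c_2 .
\]
H\"older's inequality gives $Z_k^{1/\theta}\le C\ell(\varphi_{kT}\gamma)$, which completes the proof.
\end{proof}

\section{Stable Manifolds and Branching}
\label{sec:branching}

For the rest of the paper we fix $\delta>0$ such that $4\delta$ is smaller than the injectivity radius of $M$. A path is called \emph{large} if its image has diameter at least $\delta$. Every noncontractible loop has diameter larger than $4\delta$.

In this section we assume that $\lambda\le0$ and that $M$ is not simply connected. By Lemma~\ref{gap}, we are in case (\textbf{C}).

Fix a finite atlas. A \emph{box} is the image $Q$ of $[-1,1]^d$ under an invertible affine map with rational coefficients, followed by the inverse of a chart. There are countably many boxes, and each carries coordinates $y=(y_1,y')\in[-1,1]\times[-1,1]^{d-1}$. A \emph{wall} in $Q$ is the graph $\{y_1=b(y')\}$ of a $1$-Lipschitz function $b:[-1,1]^{d-1}\to[-1/4,1/4]$.

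Let $W_n^L$ be the event that some wall $\Gamma$ in $Q$ satisfies $\diam\varphi_{n,n+k}\Gamma\le\delta$ for $k=0,\dots,L$. The walls form a compact family. Hence $W_n^L$ is a closed condition on $f_n,\dots,f_{n+L-1}$. For the same reason, on $W_n:=\bigcap_LW_n^L$ there is a single wall which works for all $k\ge0$.

\begin{lemma}\label{wall}
There is a box $Q$ for which $q:=\P(W_0)>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{gap} gives $\lambda_2<0$. By (F3), there is almost surely an embedded $(d-1)$-dimensional $C^1$ disc whose images have diameters tending to zero. After shrinking the disc, all these diameters are at most $\delta$. The disc contains a wall of any sufficiently small box which is nearly centered on it and nearly aligned with its tangent space. Since there are only countably many boxes, one of them occurs with positive probability.
\end{proof}

We fix this box. Its preimage in the universal cover of $M$ consists of at least two disjoint copies of $Q$, which we call \emph{sheets}.

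\begin{definition}
A path $\sigma$ \emph{crosses} $Q$ on an interval $J$ if $\sigma(J)\subset Q$ and $\sigma(J)$ meets both $\{y_1<-1/2\}$ and $\{y_1>1/2\}$. The path is \emph{locked} if it crosses $Q$ on two intervals which a lift of $\sigma$ maps into different sheets.
\end{definition}

\begin{lemma}\label{locked}
On the event $W_n$, the path $\varphi_{n,n+k}\sigma$ is large for every locked path $\sigma$ and every integer $k\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a wall provided by $W_n$. Both crossings of $\sigma$ meet $\Gamma$, say at the parameters $r<r'$. Close up $\sigma|_{[r,r']}$ by a path in $\Gamma$. A lift of the resulting loop starts and ends in different sheets, so the loop is noncontractible. Its image under $\varphi_{n,n+k}$ therefore has diameter larger than $4\delta$. The part coming from $\Gamma$ has diameter at most $\delta$, so the remaining part is large.
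\end{proof}

The next lemma folds an arbitrary large path. It requires no bound on the length or the curvature of the path.

\begin{lemma}\label{fold}
There is a finite list of nonempty $C^0$-open subsets of $\cG$ with the following property. To every large path $\sigma$ one can measurably assign a set $O$ from the list and two compact subintervals $J_0,J_1$ of its domain such that
\begin{itemize}
\item[\rm(i)] $\dist(\sigma(J_0),\sigma(J_1))>\delta/20$;
\item[\rm(ii)] the paths $g\sigma|_{J_0}$ and $g\sigma|_{J_1}$ are locked for every $g\in O$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the starting point of $\sigma$, and stop $\sigma$ when it first reaches distance $\delta/2$ from $x$. For $i=1,2$, let $t_i$ be the first time at which the distance from $x$ equals $i\delta/10$. For $i=3,4$, let $t_i$ be the last such time of the stopped path. Put $x_i=\sigma(t_i)$, and let $B_i$ be the closed ball of radius $\delta/100$ around $x_i$. These four balls are disjoint. Let $t_i'$ be the first time after $t_i$ at which $\sigma$ reaches $\partial B_i$, and put $x_i'=\sigma(t_i')$. Then
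\[
t_1<t_1'<t_2<t_2'<t_3<t_3'<t_4<t_4' .
\]
Set $J_0=[t_1,t_2']$ and $J_1=[t_3,t_4']$. The distance from $x$ is at most $21\delta/100$ on $J_0$ and at least $30\delta/100$ on $J_1$. This proves~(i).

The stopped path and the four balls lie in the contractible ball of radius $\delta$ around $x$. Choose one lift of this ball, and let $\tilde B_i$ be the corresponding lifts of the $B_i$. Property~(ii) holds for every $g$ such that
\begin{itemize}
\item[(a)] $g(B_i)\subset\inte Q$, $y_1(gx_i)<-1/2$ and $y_1(gx_i')>1/2$ for $i=1,\dots,4$;
\item[(b)] a lift of $g$ maps $\tilde B_1,\tilde B_2$ into different sheets, and also $\tilde B_3,\tilde B_4$ into different sheets.
\end{itemize}
We construct such a $g\in\cG$. Move the points $x_i$, one at a time, to distinct points of $\inte Q$, along paths whose lifts end in the desired sheets. Since $d\ge2$, each path can avoid the other three points. Extend this motion to an isotopy of $M$ with final map $g_2$. Let $g_1$ shrink each $B_i$ radially towards $x_i$, so strongly that $g_2g_1(B_i)\subset\inte Q$. Finally, let $g_3$ be the final map of an isotopy supported in $\inte Q$ which moves the eight distinct points $g_2g_1x_i$ and $g_2g_1x_i'$ to the required sides. Then $g=g_3g_2g_1$ satisfies (a) and~(b).

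Both conditions persist under small changes of the configuration $(x,x_1,\dots,x_4,x_1',\dots,x_4')$ and $C^0$-small changes of $g$. The configurations with $\dist(x,x_i)=i\delta/10$ and $\dist(x_i,x_i')=\delta/100$ form a compact set. Thus finitely many neighborhoods cover it, each with an associated open set $O$. We assign to $\sigma$ the first neighborhood which contains its configuration.
\end{proof}

By Lemma~\ref{control}, there is $p>0$ with $\P(f_0\in O)\ge p$ for every set $O$ in the list.

Fix a path $\gamma:[0,1]\to M$. To every word $w\in\{0,1,*\}^n$ we assign an interval $J_w\subset[0,1]$ and a set $O_w$ from the list, both $\cF_n$-measurable. For the empty word the interval is $[0,1]$. Suppose that $J_w$ is given, and put $J_{w*}=J_w$. If $\varphi_n\gamma|_{J_w}$ is large, let $O_w$, $J_{w0}$ and $J_{w1}$ be the objects which Lemma~\ref{fold} assigns to this path. Otherwise put $J_{w0}=J_{w1}=J_w$, and let $O_w$ be the first set in the list.

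\begin{definition}
A word $w$ of length $n$ is \emph{active} if $f_n\in O_w$ and $W_{n+1}$ occurs. The \emph{admissible} words are defined recursively, starting with the empty word. An admissible word $w$ has the admissible successors $w0$ and $w1$ if it is active, and the single admissible successor $w*$ otherwise. We call the letters $0$ and $1$ \emph{digits}.
\end{definition}

Admissibility depends on the future of the noise. The intervals attached to a fixed word do not, and this allows the following estimate.

\begin{lemma}\label{count}
There is $\eta>0$, independent of $\gamma$, such that almost surely, for all large $n$, every admissible word of length $n$ has at least $\eta n$ digits.
\end{lemma}

\begin{proof}
Choose $L$ with $\P(W_0^L\setminus W_0)\le pq/4$. Fix a deterministic word $w$ of length $n$, and let $w|k$ be its prefix of length $k$. Put
\[
X_k=\mathbf 1_{\{f_k\in O_{w|k}\}}\mathbf 1_{W^L_{k+1}},\qquad0\le k<n .
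\]
The variable $X_k$ is $\cF_{k+L+1}$-measurable, and $\E[X_k\,|\,\cF_k]\ge pq$ by independence. Along each residue class of $k$ modulo $L+1$, the variables $X_k-\E[X_k\,|\,\cF_k]$ are bounded martingale differences. The Azuma-Hoeffding inequality gives
\begin{equation}\label{azuma}
\P\Big(\sum_{k<n}X_k\le\frac{pq}2n\Big)\le(L+1)\txte^{-cn},
\end{equation}
where $c>0$ depends only on $p$, $q$ and $L$.

Choose $\eta\in(0,pq/6)$ so small that at most $\txte^{cn/2}$ words of length $n$ have fewer than $\eta n$ digits. By~\eqref{azuma} and the Borel-Cantelli lemma, almost surely, for all large $n$, each of these words satisfies $\sum_{k<n}X_k>pqn/2$. By the ergodic theorem, for all large $n$, the event $W^L_{k+1}\setminus W_{k+1}$ occurs for at most $pqn/3$ indices $k<n$. Hence every word with fewer than $\eta n$ digits has more than $pqn/6$ active proper prefixes. For an admissible word, the number of active proper prefixes equals the number of digits. Since $\eta<pq/6$, none of these words is admissible.
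\end{proof}

\begin{lemma}\label{tree}
Let $\gamma$ be a noncontractible loop. Almost surely the following statements hold.
\begin{itemize}
\item[\rm(i)] If $w$ is admissible of length $n$, then $\varphi_k\gamma|_{J_w}$ is large for all integers $k\ge n$.
\item[\rm(ii)] If $w\ne w'$ are admissible of length $n$, then every point of $\gamma(J_w)$ is $(n,\delta/20)$-separated from every point of $\gamma(J_{w'})$.
\item[\rm(iii)] For all large $n$ we have $s_n(\delta/20)\ge2^{\eta n}$ and $\ell(\varphi_n\gamma)\ge\delta\,2^{\eta n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement~(i) holds for the empty word because $\varphi_k\gamma$ is noncontractible. It passes from $w$ to $w*$. If $w$ is active, then $\varphi_{n+1}\gamma$ is locked on $J_{w0}$ and on $J_{w1}$ by Lemma~\ref{fold}. Lemma~\ref{locked} then gives~(i) for both successors.

For~(ii), the longest common prefix of $w$ and $w'$ is active. It is followed by $0$ in one word and by $1$ in the other, so Lemma~\ref{fold}(i) applies.

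Give an admissible word with $j$ digits the mass $2^{-j}$. The admissible words of length $n$ have total mass one. By Lemma~\ref{count}, there are at least $2^{\eta n}$ of them for large $n$. Their intervals are disjoint by~(ii), and~(iii) follows from (i) and~(ii).
\end{proof}

\section{Growth of Curves and Topological Entropy}
\label{sec:main}

We can now prove the bounds stated in the introduction.

\begin{theorem}\label{thm:lines}
Let~\eqref{sde} be nondegenerate. There is $c>0$ with the following property. Let $\gamma$ be a regular curve, and suppose that $\lambda>0$ or that $\gamma$ is a noncontractible loop. Then almost surely
\[
\max\{\lambda,0\}+c\le\liminf_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)
\le\limsup_{t\to\infty}\frac1t\log\ell(\varphi_t\gamma)\le\Lambda-c .
\]
In particular, $\Lambda>0$ whenever $M$ is not simply connected.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{upper}. The lower bound is Lemma~\ref{lower} if $\lambda>0$, and Lemma~\ref{tree}(iii) if $\lambda\le0$.
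\end{proof}

For $\lambda<0$, consider the closed random set
\[
\cJ=\{x\in M:\text{no neighborhood $U$ of $x$ satisfies }\diam\varphi_nU\to0\}.
\]
By (F3) it has zero volume. For synchronizing flows on the circle, the corresponding exceptional set is a single repelling point~\cite{Newman}. In our setting it is larger than any smooth hypersurface.

\begin{corollary}\label{fractal}
If $\lambda<0$ and $M$ is not simply connected, then almost surely the Hausdorff dimension of $\cJ$ is strictly larger than $d-1$.
\end{corollary}

\begin{proof}
Let $\gamma$ be a smooth noncontractible loop. For an infinite admissible word $w$ put $J_w=\bigcap_nJ_{w|n}$. The compact connected set $\gamma(J_w)$ meets $\cJ$. Otherwise a finite chain of shrinking neighborhoods would cover it. This chain would also cover $\gamma(J_{w|n})$ for some $n$, contrary to Lemma~\ref{tree}(i).

Let $A=1+\E\log K(f_0)$. Almost surely $K(\varphi_n)\le C\txte^{An}$ with a random constant $C$. By Lemma~\ref{tree}(ii), the intervals of distinct admissible words of length $n$ are at distance at least $c\,\txte^{-An}$, with a random $c>0$. The masses introduced above define a probability measure on the infinite admissible words. By Lemma~\ref{count}, the words whose interval meets a given set of small diameter $r$ have total mass at most $C'r^\beta$, where $\beta=\eta\log2/A$. Every interval $J_w$ meets $\gamma^{-1}(\cJ)$, so $\dim\gamma^{-1}(\cJ)\ge\beta$.

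Choose vector fields $U_1,\dots,U_N$ which span every tangent space, and put
\begin{equation}\label{family}
e_a=\exp(a_1U_1+\dots+a_NU_N).
\end{equation}
For $a$ in a small ball around $0\in\R^N$, the map $a\mapsto e_a(x)$ is a submersion for every $x$. Hence $\Phi(a,r)=e_a(\gamma(r))$ is a submersion, and $\dim\Phi^{-1}(\cJ)\le\dim\cJ+N+1-d$. By Fubini's theorem, almost surely the preceding bound holds for the loop $e_a\gamma$ for almost every $a$. The slicing inequality~\cite[Theorem~7.7]{Mattila} states that almost every slice of a set $E\subset\R^N\times\R$ has dimension at most $\max\{\dim E-N,0\}$. Thus $\dim\Phi^{-1}(\cJ)\ge N+\beta$, and $\dim\cJ\ge d-1+\beta$.
\end{proof}

We turn to simply connected manifolds, in case (\textbf{C}). A \emph{disc} will now mean a smoothly embedded closed $d$-ball. We use two topological facts.
\begin{itemize}
\item[(T1)] A finite disjoint union of discs and points can be moved into any nonempty open set by an element of $\cG$. To see this, move the centers and the points there, and precompose with a radial contraction of each disc.
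\item[(T2)] A closed manifold which is the union of two open sets homeomorphic to $\R^d$ is homeomorphic to $S^d$. This is a consequence of the generalized Schoenflies theorem, see~\cite{Brown} and~\cite[Section~1.8]{Rushing}.
\end{itemize}

Suppose that $\lambda<0$ and $\lambda^-<0$, and let $\delta^\pm\in(0,\delta]$ be given. By (F3) and countability, as in Lemma~\ref{wall}, there are small closed geodesic balls $D^\pm$ for which the events
\begin{align*}
H_n^+&=\{\diam\varphi_{n,n+k}D^+\le\delta^+(1+k)^{-2}\text{ for all integers }k\ge0\},\\
H_n^-&=\{\diam\varphi_{n-k,n}^{-1}D^-\le\delta^-(1+k)^{-2}\text{ for all integers }k\ge0\}
\end{align*}
have positive probability. Note that $H_n^-$, $f_n$ and $H_{n+1}^+$ are independent.

\begin{lemma}\label{sphere}
If $M$ is diffeomorphic to $S^d$ and $\lambda,\lambda^-<0$, then $\htop=0$ and $\cJ$ is almost surely a single point.
\end{lemma}

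\begin{proof}
Call $n$ a \emph{cut time} if $H_n^-$ and $H_{n+1}^+$ occur and $f_n(M\setminus\inte D^-)\subset\inte D^+$. Since $M\setminus\inte D^-$ is a disc, this has positive probability by (T1) and Lemma~\ref{control}. Let $n_1<\dots<n_r$ be the cut times in $[0,N)$, and put $n_0=0$ and $n_{r+1}=N$. By the ergodic theorem, $\Delta_N=\max_j(n_{j+1}-n_j)$ is $o(N)$.

For an orbit $x_n=\varphi_nx$, let $j\in\{1,\dots,r\}$ be the largest index with $x_{n_j}\in D^-$, and let $j=0$ if there is none. If $j<r$, then $x_{n_{j+1}+1}\in D^+$. Given $\varepsilon>0$, choose $k$ with $\delta(1+k)^{-2}\le\varepsilon$. Two orbits with the same $j$ are $\varepsilon$-close at all times in $[0,N)$ outside $[n_j-k,n_{j+1}+k]$. If $C_\varepsilon$ sets of diameter at most $\varepsilon$ cover $M$, it follows that
\[
s_N(\varepsilon)\le(N+1)\,C_\varepsilon^{\Delta_N+2k+1}.
\]
Hence $\htop=0$.

For every cut time $n\ge0$ we have $\cJ\subset\varphi_n^{-1}D^-$, and the diameters of these sets tend to zero. The set $\cJ$ is nonempty, since otherwise the diameter of $\varphi_nM=M$ would tend to zero.
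\end{proof}

For other simply connected manifolds, the following lemma replaces Lemma~\ref{fold}.

\begin{lemma}\label{double}
Let $M$ be simply connected and $d\in\{4,5\}$. There are a disc $\Sigma$ and maps $g_0,g_1,g\in\cG$ such that the compact sets
\[
R_i=M\setminus\big(\inte\Sigma\cup g_i^{-1}(\inte\Sigma)\big),\qquad i=0,1,
\]
are disjoint, and $g=g_i$ on $R_i$.
\end{lemma}

\begin{proof}
Take a self-indexing Morse function with a single minimum~\cite{Milnor}, and consider its downward gradient flow. Let $S$ be the set of points which converge to a critical point of index at least two. It is compact, and it is a finite union of submanifolds of dimension at most $d-2$. Compact subsets of $M\setminus S$ are uniformly attracted to the union $A$ of the unstable manifolds of index zero and one.

Outside a small sublevel disc around the minimum, $A$ consists of finitely many disjoint arcs. The complement of this disc is simply connected. Hence the arcs are homotopic, with fixed ends, to disjoint arcs in a collar of the disc. Since $d\ge4$, general position turns the homotopy into an isotopy. By isotopy extension~\cite{Hirsch}, $A$ lies in the interior of a disc. Pulling this disc back by the gradient flow gives the following statement: for every open neighborhood $U$ of $S$, the set $M\setminus U$ lies in the interior of a disc.

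We now apply the parametric transversality theorem to the family~\eqref{family}. For almost every small $a$, the compact set $C_a=S\cap e_a^{-1}S$ is a finite union of submanifolds of dimension at most $d-4\le1$. Fix such an $a$. For almost every small $b$, the same holds for $C_b$, and both $e_bC_a$ and $e_b^{-1}e_aC_a$ miss $S$, because $1+(d-2)<d$. Therefore
\[
C_a\cap C_b=\emptyset,\qquad e_aC_a\cap e_bC_b=\emptyset .
\]
Put $g_0=e_a$ and $g_1=e_b$. For almost every small $c\in\R^N$ we have
\[
e_{ta}(x)\ne e_{t(1-t)c}\,e_{tb}(y)\qquad\text{for all }t\in(0,1),\ x\in C_a,\ y\in C_b,
\]
since $(t,x,y)$ ranges over manifolds of dimension at most $3<d$. Thus the tracks of $C_a$ and $C_b$ under these two isotopies are disjoint compact subsets of $[0,1]\times M$. Glue the two generating vector fields by a cut-off function. The resulting time-one map $g\in\cG$ equals $g_0$ near $C_a$ and $g_1$ near $C_b$.

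If $U$ is small, the sets $\overline U\cap g_0^{-1}\overline U$ and $\overline U\cap g_1^{-1}\overline U$ lie in arbitrarily small neighborhoods of $C_a$ and $C_b$. It remains to choose $\Sigma$ with $M\setminus U\subset\inte\Sigma$.
\end{proof}

\begin{lemma}\label{lowdim}
Let $M$ be simply connected, $d\in\{4,5\}$ and $\lambda,\lambda^-<0$. If $M$ is not homeomorphic to $S^d$, then $\htop>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: selected times.} Enlarge the probability space by a stationary trajectory $X_{n+1}=f_nX_n$, $n\in\Z$, with law $\rho$. We take it such that $(X_k,f_{k-1})_{k\le n}$ is independent of $(f_k)_{k\ge n}$.

Choose $D^-$ and $H_n^-$ with $\delta^-=\delta$. The law of $X_0$ given $H_0^-$ is absolutely continuous. Hence its support contains a point $z$ different from the center of $D^-$. We replace $D^-$ by a smaller concentric ball which does not contain $z$, and we keep the events $H_n^-$. Then we choose $D^+$ and $H_n^+$ with $2\delta^+<\dist(z,D^-)$.

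Take $\Sigma,g_0,g_1,g$ from Lemma~\ref{double}. By (T1), there is $v\in\cG$ with $v\Sigma\subset D^-$. Again by (T1), there is a closed ball $B$ around $z$, of radius at most $\delta^+$, for which the open set
\[
O=\{f\in\cG:f(vg^{-1}\Sigma\cup B)\subset\inte D^+\}
\]
is nonempty. Call $n$ \emph{selected} if $X_n\in B$, $f_n\in O$, and $H_n^-$ and $H_{n+1}^+$ occur. This has positive probability. By Birkhoff's theorem, the selected times have positive density with positive probability.

If $n<n'$ are selected, then $\varphi_{n+1,n'}D^+$ contains $X_{n'}\in B$ and has diameter at most $\delta^+$. Consequently,
\begin{equation}\label{miss}
\varphi_{n+1,n'}D^+\cap D^-=\emptyset .
\end{equation}

\emph{Step 2: every itinerary occurs.} Fix $N$, and choose $w_n\in\{0,1\}$ for each selected $n\in[0,N)$. We claim that some orbit of the flow lies in $vR_{w_n}$ at each of these times.

At the selected times, replace $f_n$ by
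\[
\tilde f_n=f_n\,v\,g^{-1}g_{w_n}v^{-1},
\]
and put $\tilde f_n=f_n$ at all other times. At a selected time, $\tilde f_n=f_n$ on $vR_{w_n}$. Consider an orbit $x_{n+1}=\tilde f_nx_n$, $0\le n<N$. Call a selected time $n$ a \emph{failure} if $x_n\notin vR_{w_n}$. A failure has type $-$ if $x_n\in D^-$, and type $+$ otherwise. At a failure of type $+$ we have $g_{w_n}v^{-1}x_n\in\Sigma$, and therefore $x_{n+1}\in D^+$. Except at failures, the orbit follows the maps $f_n$. By~\eqref{miss}, the next failure after one of type $+$ cannot have type $-$.

Thus, if the orbit has a failure, then its first failure has type $-$ or its last failure has type $+$. This means that
\[
x_0\in A^-:=\bigcup_n\varphi_n^{-1}D^-\qquad\text{or}\qquad x_N\in A^+:=\bigcup_n\varphi_{n+1,N}D^+,
\]
where the unions run over the selected times in $[0,N)$.

In each union, the diameters of the pieces sum to less than $2\delta$. Cover each piece by a ball whose radius is its diameter. Whenever two balls meet, replace them by one ball whose radius is the sum of their radii. In the end, $A^\pm$ lies in a finite disjoint union of geodesic balls of radius less than $2\delta$. By (T1), each of $A^-$ and $A^+$ lies in an open set homeomorphic to $\R^d$.

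If every orbit had a failure, then $A^-$ and $(\tilde f_{N-1}\cdots\tilde f_0)^{-1}A^+$ would cover $M$. By (T2), $M$ would be a sphere. Hence some orbit has no failure. It is an orbit of the original flow, which proves the claim.

For $\varepsilon<\dist(vR_0,vR_1)$, different itineraries give $(N,\varepsilon)$-separated points. Thus the entropy is positive with positive probability. Since it is almost surely constant, $\htop>0$.
\end{proof}

Collecting these results, we obtain the second main theorem.

\begin{theorem}\label{thm:entropy}
Let~\eqref{sde} be nondegenerate.
\begin{itemize}
\item[\rm(i)] If $M$ is not simply connected, then $\htop>0$.
\item[\rm(ii)] If $d\le3$ and $\htop=0$, then $M$ is diffeomorphic to $S^d$.
\item[\rm(iii)] If $d\le5$, $\lambda\ne0$, $\lambda^-\ne0$ and $\htop=0$, then $M$ is homeomorphic to $S^d$ and $\lambda,\lambda^-<0$.
\item[\rm(iv)] If $M$ is diffeomorphic to $S^d$ and $\lambda,\lambda^-<0$, then $\htop=0$.
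\end{itemize}
\end{theorem}

\begin{proof}
If $\lambda>0$ or $\lambda^->0$, then $\htop>0$ by (F4), applied to the flow or to the reversed flow. Together with Lemma~\ref{tree}(iii), this proves~(i). Statement~(ii) follows from~(i), the classification of surfaces and the Poincar\'e conjecture, proved by Perelman~\cite{MorganTian}. In~(iii) both exponents must be negative, and we conclude by (i), (ii) and Lemma~\ref{lowdim}. Statement~(iv) is Lemma~\ref{sphere}.
\end{proof}

\section{Examples}
\label{sec:examples}

We verify the assumption on the noise for three classes of flows. The first two show that negative exponents occur both with positive entropy and with zero entropy.

\begin{example}(Finitely many Fourier modes on the torus)
Add to~\eqref{product} the noise fields
\[
\varepsilon\,\partial_j,\qquad\varepsilon\cos(x_i)\,\partial_j,\qquad\varepsilon\sin(x_i)\,\partial_j,\qquad1\le i,j\le d,
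\]
driven by further independent Brownian motions. We check that the flow is nondegenerate for every $\varepsilon>0$. For $k\in\Z^d$ and $a\in\mathbb C^d$, put $E_{k,a}=\txte^{\mathrm ik\cdot x}a\cdot\nabla$. Then
\[
[E_{k,a},E_{l,b}]=\mathrm i\,E_{k+l,\,(a\cdot l)b-(b\cdot k)a}.
\]
Let $\mathcal K$ be the set of $k$ for which the complexified Lie algebra contains all $E_{k,a}$. It contains $0$ and the vectors $\pm\mathbf e_i$. Let $k,l\in\mathcal K$ be linearly independent. The bracket produces $E_{k+l,b}$ for all $b\perp k$ and for all $b\perp l$, so $k+l\in\mathcal K$. Induction on $|k_1|+\dots+|k_d|$ gives $\mathcal K=\Z^d$. For vectors on an axis one uses identities such as $n\mathbf e_1=((n-1)\mathbf e_1+\mathbf e_2)+(\mathbf e_1-\mathbf e_2)$.

For every $T>0$ we have $\lambda\le T^{-1}\sup_x\E\log\|\txtD\varphi_T(x)\|$. For $\varepsilon=0$ and large $T$ the right-hand side is negative, and it depends continuously on $\varepsilon$. Hence $\lambda=\lambda^-<0$ for small $\varepsilon>0$, and almost every point has a neighborhood which shrinks to a point. Nevertheless, the coordinate circles grow exponentially, the entropy is positive, and $\cJ$ has dimension larger than $d-1$.
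\end{example}

\begin{example}(Perturbed gradient flows on the sphere)
On the unit sphere $S^d\subset\R^{d+1}$, take $V_0=0$ and let the noise fields be the gradients of the coordinate functions. This flow consists of conformal maps and has $\lambda=-d/2$, compare~\cite[Section~4]{ER}. Add noise fields $\varepsilon U_j$, $j\ge1$, which have dense span and satisfy $\sum_j\|U_j\|^2_{C^r}<\infty$ for all $r$. The resulting flow is nondegenerate. As in the previous example, $\lambda=\lambda^-<0$ for small $\varepsilon>0$. By Lemma~\ref{sphere}, the entropy is zero and $\cJ$ is a single point. Thus the exception in Theorem~\ref{thm:entropy} occurs in every dimension.
\end{example}

\begin{example}(Smooth incompressible Kraichnan flows)
On $\T^d$, take the noise fields
\[
\sigma_k\cos(k\cdot x)\,a\cdot\nabla,\qquad\sigma_k\sin(k\cdot x)\,a\cdot\nabla,
\]
where $k\in\Z^d$ and $a$ runs through an orthonormal basis of $k^\perp$. Assume that all $\sigma_k$ are nonzero and decay faster than every power of $|k|$. We may add any smooth divergence-free drift. The span of the noise fields is dense in the divergence-free fields, so the flow is nondegenerate in case~(\textbf{I}). By Lemma~\ref{gap} and Theorem~\ref{thm:lines}, the lower and upper growth rates of every regular material curve lie almost surely in the open interval $(\lambda,\Lambda)$. For these flows, in any dimension $d\ge2$, neither the time average nor the ensemble average describes the stretching of a finite line.
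\end{example}

\end{document}
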